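\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title[Linear sections]
{Rank one matrices and linear sections of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starr showed that the $k$-plane sections of any smooth complex
hypersurface of degree $d$ in $\PP^n$ are dense in moduli once
$n\geq \binom{d+k-1}{k}+k-1$.  We give a short proof by a single
dimension count, using no Fano varieties and no induction.  The proof
also lowers the bound by $k$.
\end{abstract}

\maketitle

\section{Statement of results}

Let $X\subset \PP^n_{\CC}$ be a smooth hypersurface of degree $d$.
Intersecting $X$ with a varying $k$-plane defines a rational map
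$$
\Phi:\mathbb{G}(k,n)\dashrightarrow \PP(S_d)/\!/\mathbf{PGL}_{k+1},
\qquad \Lambda\mapsto [\Lambda\cap X],
$$
from the Grassmannian to the moduli space of semistable hypersurfaces.
Here $S_e$ denotes the vector space of forms of degree $e$ in
$t=(t_0,\dots,t_k)$, so that $\dim S_e=\binom{e+k}{k}$.  Harris, Mazur
and Pandharipande \cite{HMP} proved that $\Phi$ is dominant when $n$
is extremely large compared with $d$ and $k$.  Starr
\cite[Thm.~1.1]{St} proved that $n\geq\binom{d+k-1}{k}+k-1$ is enough.
This note gives a simpler proof of Starr's theorem, in a slightly
stronger form.  The case $d=1$ is trivial, so we assume $d\geq 2$.

\begin{thm}\label{thm-main}
Suppose that the form $F$ of degree $d$ defines a smooth hypersurface
$X\subset\PP^n$, and that
$$
n\geq \binom{d+k-1}{k}-1.
$$
Then a general element of $S_d$ equals $F(At)$ for some injective
linear map $A:\CC^{k+1}\rightarrow\CC^{n+1}$.  In particular, $\Phi$
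is dominant.
\end{thm}

Starr asks for the best possible bound \cite[Question~1.2]{St}.
Counting parameters shows that at least $\frac{1}{k+1}\binom{d+k}{k}$
variables are needed.  The number of variables in
Theorem~\ref{thm-main} is $d(k+1)/(d+k)$ times this, and we do not
settle the question.

The hypothesis of the theorem says that the number of partial
derivatives of $F$ is at least $\dim S_{d-1}$.  The point of the proof
is that, on a suitable $k$-plane, these derivatives do span $S_{d-1}$.
This uses only the fact that they have no common zero in $\PP^n$.

\begin{prop}\label{prop-span}
Let $G_0,\dots,G_n$ be forms of degree $e\geq 1$ on $\CC^{n+1}$ whose
only common zero is the origin.  If $n+1\geq\dim S_e$, then there is a
linear map $A:\CC^{k+1}\rightarrow\CC^{n+1}$ such that
$G_0(At),\dots,G_n(At)$ span $S_e$.
\end{prop}

The map $A\mapsto F(At)$ is also the starting point of \cite{St}.
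Starr finds a component of the expected dimension in its fiber over
$0$.  For this he constructs a tower of flag Fano varieties by
induction on $k$, applying the deformation theory of free lines at
each stage.  The smallest value of $n$ needs a further argument, with
$k$-planes that meet $X$ in a $d$-fold hyperplane.  Beheshti and Riedl
\cite{BR} later proved that the whole Fano variety of $k$-planes is
irreducible of the expected dimension when
$n\geq 2\binom{d+k-1}{k}+k$, which gives dominance in that smaller
range.  We know of no earlier proof in Starr's range other than his
own.  The argument below neither uses nor reproves these results on
Fano varieties.

The individual techniques have precedents.  Testing dominance on the
differential is classical, and was applied to this problem in
\cite{HMP}.  In \cite[Lemma~2.1]{BR}, a tangency locus is bounded by
fixing a linear combination of the equations, slicing its singular
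locus, and then letting the combination vary; see \cite[\S 4]{HL} for
related estimates of singular loci over function fields.  The slicing
in Lemma~\ref{lem-cone} is analogous to the intersection with the
diagonal used in the circle method since Birch \cite{Bi}, for instance
in \cite[Lemma~4.1]{Mi}.  What is added here is the observation that,
for this problem, a slice made of rank one matrices works for every
linear relation and yields the whole theorem.

\section{Rank one matrices}\label{sec-rank}

Let $M$ be the vector space of linear maps
$\CC^{k+1}\rightarrow\CC^{n+1}$, and let $G_0,\dots,G_n$ be as in
Proposition~\ref{prop-span}.  For a linear functional
$\theta\in S_e^\vee$, put
$$
Z_\theta=\{A\in M \mid \theta(G_j(At))=0 \text{ for } j=0,\dots,n\}.
$$
These equations are homogeneous of degree $e$ in $A$, so $Z_\theta$ is
a closed cone.

\begin{lem}\label{lem-cone}
If $\theta\neq 0$, then $\dim Z_\theta\leq \dim M-(n+1)$.
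\end{lem}

\begin{proof}
There is a linear form $\ell=\sum a_it_i$ with $\theta(\ell^e)\neq 0$,
because
$$
\theta(\ell^e)=\sum_{|\alpha|=e}\frac{e!}{\alpha!}\,
\theta(t^\alpha)\,a^\alpha
$$
is a nonzero polynomial in $a$.  The maps $A_v:t\mapsto \ell(t)v$, for
$v\in\CC^{n+1}$, form a linear subspace $L\subset M$ of dimension
$n+1$.  By homogeneity,
$$
\theta(G_j(A_vt))=\theta(\ell^e)\,G_j(v).
$$
Since the $G_j$ vanish simultaneously only at $v=0$, we get
$Z_\theta\cap L=\{0\}$.  Thus $\PP(Z_\theta)$ is disjoint from the
$n$-plane $\PP(L)$ in $\PP(M)$.  A closed subset of projective space
that misses an $n$-plane has codimension at least $n+1$
\cite[Thm.~I.7.2]{Ha}.
\end{proof}

\section{Proofs}\label{sec-proofs}

\begin{proof}[Proof of Proposition~\ref{prop-span}]
Consider the closed set
$$
Z=\{(A,[\theta])\in M\times\PP(S_e^\vee)\mid A\in Z_\theta\},
$$
where $\PP(S_e^\vee)$ is the space of nonzero functionals up to scale.
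By hypothesis $\dim\PP(S_e^\vee)\leq n$.  The fiber of $Z$ over
$[\theta]$ is $Z_\theta$, so Lemma~\ref{lem-cone} gives
$$
\dim Z\leq n+\dim M-(n+1)<\dim M.
$$
Hence some $A\in M$ lies outside the projection of $Z$.  For this $A$,
no nonzero functional annihilates all of the $G_j(At)$, so they span
$S_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $G_j=\partial F/\partial x_j$ and $e=d-1$.  By Euler's identity,
a nonzero common zero of the $G_j$ would give a singular point of $X$,
so there is none.  Also $n+1\geq\binom{d+k-1}{k}=\dim S_{d-1}$.  By
Proposition~\ref{prop-span}, there is $A_0\in M$ such that the
$G_j(A_0t)$ span $S_{d-1}$.

By the chain rule, the differential at $A_0$ of the polynomial map
$$
\mu:M\rightarrow S_d,\qquad \mu(A)=F(At),
$$
sends $B\in M$ to
$$
\sum_{j=0}^n (Bt)_j\,G_j(A_0t).
$$
The coordinates $(Bt)_j$ are arbitrary linear forms in $t$, so the
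image of the differential is $S_1\cdot S_{d-1}=S_d$.  By the implicit
function theorem, $\mu$ is dominant.

Since $n+1\geq\dim S_{d-1}\geq k+1$, the injective maps form a dense
Zariski open subset of $M$.  Its image under $\mu$ is dense and
constructible, so it contains a general $f\in S_d$.  Finally, if
$f=F(At)$ with $A$ injective, then $A$ identifies the hypersurface
$\{f=0\}\subset\PP^k$ with the section of $X$ by the $k$-plane
$\PP(\operatorname{im}A)$.  Therefore $\Phi$ is dominant.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BR}
R.~Beheshti and E.~Riedl.
\newblock Linear subspaces of hypersurfaces.
\newblock {\em Duke Math. J.}, 170(10):2263--2288, 2021.
\newblock Numbering as in arXiv:1903.02481.

\bibitem{Bi}
B.~J. Birch.
\newblock Forms in many variables.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 265:245--263, 1962.

\bibitem{HMP}
J.~Harris, B.~Mazur, and R.~Pandharipande.
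\newblock Hypersurfaces of low degree.
\newblock {\em Duke Math. J.}, 95(1):125--160, 1998.

\bibitem{Ha}
R.~Hartshorne.
\newblock {\em Algebraic geometry}, volume~52 of {\em Graduate Texts in
  Mathematics}.
\newblock Springer-Verlag, New York, 1977.

\bibitem{HL}
M.~Hase-Liu.
\newblock Birch's theorem over function fields with quadratically many
  variables.
\newblock Preprint, arXiv:2608.27285, 2026.

\bibitem{Mi}
H.~Mishra.
\newblock Morphism spaces on low degree hypersurfaces.
\newblock Preprint, arXiv:2609.20783, 2026.

\bibitem{St}
J.~M. Starr.
\newblock Fano varieties and linear sections of hypersurfaces.
\newblock Preprint, arXiv:math/0607133, 2006.

\end{thebibliography}

\end{document}
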